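\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Tree}{\operatorname{Tree}}
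\newcommand{\Op}{\operatorname{Op}}
\newcommand{\PSh}{\operatorname{P}}
\newcommand{\Nec}{\mathrm{Nec}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gc}{\Gamma^{\mathrm{coc}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\xF}{\mathbb{F}}
\newcommand{\actto}{\rightsquigarrow}
\newcommand{\intto}{\rightarrowtail}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\igpd}{$\infty$-groupoid}
\newcommand{\igpds}{$\infty$-groupoids}
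\newcommand{\iopd}{$\infty$-operad}
\newcommand{\iopds}{$\infty$-operads}

\title{Free Algebras Without Extendability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give colimit formulas for free algebras over every cartesian
  pattern, and for the left adjoint to restriction along every
  morphism of cartesian patterns. This removes the extendability
  hypothesis from a theorem of Chu and Haugseng. The colimits are
  indexed by necklaces, the tensor products need only preserve sifted
  colimits, and the formulas extend to general algebraic patterns. We
  also show that neither filtered colimits nor geometric realizations
  can replace sifted colimits here, and determine exactly when the
  usual formula for free algebras is valid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Much of the usefulness of \iopds{} comes from being able to write down
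their free algebras. Lurie \cite[\S 3.1]{ha} expresses these, and more
generally the left adjoints to restriction along maps of \iopds{}, as
colimits of tensor products. Chu and Haugseng \cite{free} carried such
formulas over to \emph{cartesian patterns}, which are often far simpler
than the \iopds{} they present. For example, they describe the free
$\cO$-algebra on a collection $\Phi$ at an elementary object $E$ as a
colimit over the \igpd{} of active maps to $E$:
\begin{equation}\label{eq:CH}
  F_{\cO}\Phi(E) \simeq \colim_{\phi \colon O \actto E}
  \phi_{!}(\Phi(O_{1}),\ldots,\Phi(O_{k})).
\end{equation}
Their result \cite[Theorem 1.1]{free} needs the pattern, or the
morphism of patterns, to be \emph{extendable}. This excludes the
pattern $\Delta^{n,\op}$ for $n \geq 2$, as well as the morphism
$\Delta^{\op} \to \xF_{*}$. It also needs the tensor products to
preserve all colimits in each variable, which excludes the pointwise
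tensor product of algebras.

Without these hypotheses the right-hand side of \eqref{eq:CH} need not
be closed under the operations of $\cO$, so it has to be iterated and
relations have to be imposed. We will show that a single sifted
colimit does this, for every pattern. The argument has three steps:
\begin{enumerate}[(1)]
\item Given a monad $T$ and a reflective subcategory $\cC$, we describe
  the free objects among the $T$-modules that lie in $\cC$ as colimits
  over the category of necklaces.
\item By freely adding colimits to each fibre of the target, we identify
  the algebras over any pattern with modules of this kind. The powers
  of $T$ are then colimits over chains of active morphisms.
\item The bar resolution for $T$ reduces all other left adjoints to
  free algebras.
\end{enumerate}

The later versions of Lurie's formula that we know of concern
\iopds{} and their parametrized analogues. Nardin and Shah \cite{NS}
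and Lenz, Linskens and P\"utzst\"uck \cite{LLP} treat the parametrized
case under distributivity assumptions. Blans and Linskens \cite{BL}
need compatibility only with colimits indexed by a monoidal envelope,
but for free algebras these include the coproduct over all arities.
Free Segal objects are described in \cite{patterns}, again for
extendable patterns. In ordinary categories, free objects without
distributivity go back to the transfinite constructions of Kelly
\cite{Kelly}, and Lack \cite{Lack} gave a simpler construction of free
monoids when the tensor product preserves sifted colimits.

The idea of taking colimits over necklaces is due to Dugger and Spivak
\cite{DS}. Barkan and Steinebrunner \cite{BS} used it to compute the
Segal space generated by a simplicial space; see also \cite{Yuan}. The
introduction of \cite{BS} also announces, without proof, a formula for
the Boardman--Vogt tensor product of two \iopds{} with the same shape
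as part (ii) of our theorem. This is the closest precedent for our
formulas.

We fix terminology in \S\ref{sec:chains}, where we also define the
functors that our formulas are built from. The next three sections
prepare the proof:
\begin{itemize}
\item In \S\ref{sec:nec} we obtain the opposite of the category $\Nec$
  of necklaces as a localization of a category of words in two letters.
\item In \S\ref{sec:monads} we use this to carry out step (1).
\item In \S\ref{sec:modules} we carry out step (2).
\end{itemize}
The main result then follows in \S\ref{sec:free}:

\begin{thm}\label{thm:main}
  Let $f \colon \cO \to \cP$ be any morphism of cartesian patterns, and
  let $\cV$ be a $\cP$-monoidal \icat{} that has cocomplete fibres and
  is compatible with sifted colimits. For
  $\Phi \in \Fun_{/\cP^{\el}}(\cO^{\el},\cV)$ and $E \in \cP^{\el}$ put
  \[ B_{n}^{f}\Phi(E) := \colim_{\sigma = (O^{0} \actto \cdots \actto O^{n})}
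    f(\sigma)_{!}(\Phi(O^{0}_{1}),\ldots,\Phi(O^{0}_{k})), \]
  where the colimit is over the \igpd{} of chains of $n$ active maps
  with $O^{n}$ elementary, together with an equivalence
  $f(O^{n}) \simeq E$. Write $B_{n} := B_{n}^{\id_{\cP}}$.
  \begin{enumerate}[(i)]
  \item The functor
    $f^{*} \colon \Alg_{\cP}(\cV) \to \Alg_{\cO/\cP}(\cV)$ admits a left
    adjoint $f_{!}$, and
    \[ U_{\cP}f_{!}A \simeq \colim_{[m] \in \Delta^{\op}}\;
      \colim_{\Delta^{n_{1}} \vee \cdots \vee \Delta^{n_{r}} \in \Nec^{\op}}
      B_{n_{1}} \cdots B_{n_{r}} B^{f}_{m} U_{\cO}A, \]
    where $U_{\cO}$ and $U_{\cP}$ denote restriction to elementary objects.
  \item The functor $U_{\cP}$ is monadic, and its left adjoint $F_{\cP}$
    is given by
    \[ U_{\cP}F_{\cP}\Phi \simeq
      \colim_{\Delta^{n_{1}} \vee \cdots \vee \Delta^{n_{r}} \in \Nec^{\op}}
      B_{n_{1}} \cdots B_{n_{r}}\Phi. \]
  \end{enumerate}
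  Both statements remain true for every morphism of algebraic patterns,
  cartesian or not, if $\cV$ is \emph{tame} (Definition~\ref{def:tame}).
  In that generality $U$ is restriction to the inert subcategory and
  $B^{f}_{n}$ is the parametrized colimit of Definition~\ref{def:B}.
\end{thm}

This combines Corollaries~\ref{cor:free} and \ref{cor:left} with
Lemma~\ref{lem:tame} and Proposition~\ref{propn:B}. In
\S\ref{sec:trees} we return to presentably monoidal targets, where the
free algebra becomes a colimit over a space of trees, and deduce a
necessary and sufficient condition for \eqref{eq:CH}. This condition is
strictly weaker than extendability, and is undecidable for finite
patterns. Examples are collected in \S\ref{sec:ex}. There we also show
that the theorem does not extend to all accessible monoidal structures:
it becomes false if sifted colimits are replaced either by filtered
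colimits or by geometric realizations.

\section{Patterns and Chains of Active Morphisms}\label{sec:chains}
In this section we recall the language of \cite{patterns,free},
introduce the targets we will work with, and define the functors
$B_{n}^{f}$. We write $\cS$ for the \icat{} of spaces and $\PSh(\cC)$
for that of presheaves on $\cC$.

\begin{defn}
  An \emph{algebraic pattern} is a small \icat{} $\cO$ with a
  factorization system, whose left and right classes are called
  \emph{inert} ($\intto$) and \emph{active} ($\actto$), and a full
  subcategory $\cO^{\el}$ of \emph{elementary} objects in the
  subcategory $\cO^{\xint}$ of inert maps. Morphisms of patterns respect
  both classes and the elementary objects. We write $\cO^{\el}_{O/}$
  for $\cO^{\el} \times_{\cO^{\xint}} \cO^{\xint}_{O/}$.

  Let $\xF_{*}$ be the pattern of finite pointed sets, with
  $\langle 1 \rangle$ as its only elementary object. A \emph{cartesian
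    pattern} is a pattern $\cO$ over $\xF_{*}$ such that, for $O$ over
  $\langle k \rangle$, the \icat{} $\cO^{\el}_{O/}$ maps by an
  equivalence to the set of inert maps
  $\langle k \rangle \intto \langle 1 \rangle$. We denote its objects by
  $O \intto O_{i}$ for $1 \leq i \leq k$. In this case $\cO^{\el}$ is an
  \igpd{} \cite[Lemma 2.8]{free}. Morphisms of cartesian patterns are
  taken over $\xF_{*}$.
\end{defn}

\begin{notation}
  Let $\cV^{\otimes} \to \cP$ be a cocartesian fibration, with possibly
  large fibres and with pushforward functors $\phi_{!}$. For a small
  \icat{} $\cK$ over $\cP$ we put
  \[ \Gamma(\cK;\cV) := \Fun_{/\cP}(\cK,\cV^{\otimes}). \]
  The sections that take every morphism to a cocartesian one span a full
  subcategory $\Gc(\cK;\cV)$, which is the limit of the fibres over
  $\cK$. If $f \colon \cO \to \cP$ is a morphism of patterns, the
  \icat{} $\Alg_{\cO/\cP}(\cV) \subseteq \Gamma(\cO;\cV)$ of
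  \emph{algebras} is spanned by the sections that take inert morphisms
  to cocartesian ones. We write $\Alg_{\cP}(\cV)$ when $f = \id_{\cP}$.
  Restriction gives a conservative functor
  \[ U_{\cO} \colon \Alg_{\cO/\cP}(\cV) \to \Gc(\cO^{\xint};\cV). \]
\end{notation}

\begin{remark}\label{rmk:sections}
  We will use two standard facts about relative colimits; see
  \cite[\S\S 4.3.1--4.3.2]{ht} and \cite[Lemma 3.2.2.9]{ha}.
  \begin{enumerate}[(a)]
  \item If the fibres have colimits of shape $\cI$ and all pushforwards
    preserve them, then $\Gamma(\cK;\cV)$ has such colimits, computed
    fibrewise. The full subcategories of cocartesian sections and of
    algebras are then closed under them.
  \item If this holds for every small $\cI$, we call the fibration
    \emph{linear}. In that case restriction along any functor
    $g \colon \cK \to \cK'$ over $\cP$ has a left adjoint
    $g_{!} \colon \Gamma(\cK;\cV) \to \Gamma(\cK';\cV)$, with
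    \[ g_{!}X(k') \simeq \colim_{(k,\ \beta \colon g(k) \to k')} \beta_{!}X(k). \]
    If $g$ is a left fibration, the fibre of $g$ at $k'$ is cofinal in
    this indexing \icat{}.
  \end{enumerate}
\end{remark}

\begin{defn}
  Let $\cO$ be a cartesian pattern. A cocartesian fibration
  $\cV^{\otimes} \to \cO$ is an \emph{$\cO$-monoidal \icat{}} if the
  functors $\cV^{\otimes}_{O} \to \prod_{i} \cV_{O_{i}}$ are
  equivalences. We then identify
  \[ \Gc(\cO^{\xint};\cV) \simeq \Gamma(\cO^{\el};\cV) \]
  using \cite[Lemma 4.14]{free}, so that
  $\Phi(O) = (\Phi(O_{1}),\ldots,\Phi(O_{k}))$. It is \emph{compatible}
  with a class of colimits if the fibres have these colimits and
  $\phi_{!} \colon \prod_{i}\cV_{O_{i}} \to \cV_{E}$ preserves them in
  each variable for all $\phi \colon O \actto E$ with $E$ elementary. It
  is \emph{presentably} $\cO$-monoidal if it has presentable fibres and
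  is compatible with small colimits.
\end{defn}

\begin{defn}\label{def:tame}
  A cocartesian fibration $\cV^{\otimes} \to \cP$ over an algebraic
  pattern is \emph{tame} if
  \begin{enumerate}[(1)]
  \item the fibres have sifted colimits and all pushforwards preserve them,
  \item the \icat{} $\Gc(\cP^{\xint};\cV)$ is cocomplete, and its
    evaluation functor to $\cV^{\otimes}_{P}$ has a left adjoint for
    every $P \in \cP$.
  \end{enumerate}
\end{defn}

\begin{lemma}\label{lem:tame}
  A cocartesian fibration $\cV^{\otimes} \to \cP$ is tame in each of the
  following cases:
  \begin{enumerate}[(a)]
  \item $\cP$ is cartesian, and $\cV^{\otimes}$ is $\cP$-monoidal, has
    cocomplete fibres and is compatible with sifted colimits.
  \item The fibres are presentable, all pushforwards preserve sifted
    colimits, and those along inert maps preserve small limits.
  \end{enumerate}
\end{lemma}
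\begin{proof}
  In case (a), let $\phi \colon P \to P'$ be any morphism. Factoring
  $P \to P'_{i}$, we see that the $i$th component of $\phi_{!}$ is a
  projection followed by a functor that preserves sifted colimits in
  each variable. Such a functor preserves sifted colimits, since the
  diagonal $\cI \to \cI^{k}$ is cofinal for $\cI$ sifted and $k \geq 0$.
  This gives (1). The fibration is linear over the \igpd{} $\cP^{\el}$,
  and evaluation at $P$ is restriction along the map
  $\{1,\ldots,k\} \to \cP^{\el}$ that picks out the $P_{i}$. Hence (2)
  follows from Remark~\ref{rmk:sections}.

  In case (b) the inert pushforwards are accessible and preserve limits,
  so they are right adjoints. By \cite[Theorem 5.5.3.18]{ht} the limit
  $\Gc(\cP^{\xint};\cV)$ is then presentable and its projections are
  right adjoints.
\end{proof}

\begin{lemma}\label{lem:sharp}
  If $\cV^{\otimes} \to \cP$ is tame and $g \colon \cK \to \cP^{\xint}$
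  is a functor with $\cK$ small, then
  $g^{*} \colon \Gc(\cP^{\xint};\cV) \to \Gc(\cK;\cV)$ has a left adjoint
  $g_{\sharp}$.
\end{lemma}
\begin{proof}
  Since $\Gc(\cK;\cV)$ is a limit of \icats{}, we have
  \[ \Map(X,g^{*}\Psi) \simeq \lim_{k \in \cK} \Map(X(k),\Psi(gk)). \]
  By condition (2), each term is a corepresentable functor of $\Psi$,
  and the corepresenting objects have a colimit. This colimit
  corepresents the left-hand side.
\end{proof}

\begin{notation}\label{not:chains}
  Let $\Ch_{n}(\cO) \subseteq \Fun([n],\cO)$ be the subcategory whose
  objects are the chains $\sigma = (O^{0} \actto \cdots \actto O^{n})$
  of active maps, and whose morphisms are the pointwise inert
  transformations. Evaluation at $0$ and $n$ gives functors
  $s,t \colon \Ch_{n}(\cO) \to \cO^{\xint}$, and
  \[ \Ch_{m+n}(\cO) \simeq \Ch_{m}(\cO) \times_{t,\cO^{\xint},s} \Ch_{n}(\cO). \]
  The functor $t$ is a left fibration. For $n = 1$ this follows from
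  \cite[Proposition 7.3]{patterns} (see also \cite[\S 2.2]{BHS}): the
  target projection from the \icat{} of active arrows is a cocartesian
  fibration, in which a square is cocartesian exactly when it is inert
  on sources. The general case follows by induction, using base change
  and composition. We write $\Act^{n}_{\cO}(O)$ for the fibre of $t$ at
  $O$, dropping the superscript if $n=1$, and always regard
  $\Ch_{n}(\cO)$ as lying over $\cO$ via $t$.

  Composing the arrows of a chain gives a transformation $s \to t$ of
  functors to $\cO$. For a cocartesian fibration $\cV^{\otimes} \to \cO$,
  pushforward along it defines a functor
  \[ c_{n} \colon \Gamma(\cO^{\xint};\cV) \to \Gamma(\Ch_{n}(\cO);\cV),
    \qquad c_{n}X(\sigma) = \sigma_{!}X(O^{0}). \]
  By cancellation of cocartesian morphisms, $c_{n}$ preserves
  cocartesian sections.
\end{notation}

\begin{defn}\label{def:B}
  Let $f \colon \cO \to \cP$ be a morphism of algebraic patterns and
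  let $\cV^{\otimes} \to \cP$ be tame. Forming $c_{n}$ for the pullback
  $f^{*}\cV^{\otimes}$, we define
  \[ B_{n}^{f} := (ft)_{\sharp} \circ c_{n} \colon
    \Gc(\cO^{\xint};\cV) \to \Gc(\Ch_{n}(\cO);\cV) \to \Gc(\cP^{\xint};\cV). \]
  If $f$ is the identity we write $B_{n}$; note that $B_{0} \simeq \id$.
\end{defn}

\begin{propn}\label{propn:B}
  The functor $B_{n}^{f}$ preserves sifted colimits. If $f$ is a
  morphism of cartesian patterns and $\cV^{\otimes}$ is as in
  Lemma~\ref{lem:tame}(a), it is given by the formula in
  Theorem~\ref{thm:main}.
\end{propn}
\begin{proof}
  The functor $c_{n}$ preserves sifted colimits by
  Remark~\ref{rmk:sections}(a), and $(ft)_{\sharp}$ is a left adjoint.

  For the second claim let $\Ch_{n}^{\el}(\cO) := t^{-1}(\cO^{\el})$.
  As $t$ is a left fibration, this is an \igpd{}, and
  $\Ch_{n}^{\el}(\cO)_{\sigma/} \simeq \cO^{\el}_{t\sigma/}$ for every
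  chain $\sigma$. Since $f^{*}\cV^{\otimes}$ is $\cO$-monoidal, the
  functor $\sigma \mapsto \cV^{\otimes}_{ft\sigma}$ on $\Ch_{n}(\cO)$ is
  therefore right Kan extended from $\Ch_{n}^{\el}(\cO)$. Taking limits
  gives
  \[ \Gc(\Ch_{n}(\cO);\cV) \simeq \Gamma(\Ch_{n}^{\el}(\cO);\cV). \]
  This identifies $(ft)^{*}$ with restriction along the map of \igpds{}
  $\Ch_{n}^{\el}(\cO) \to \cP^{\el}$. Its left adjoint takes colimits
  over the fibres, by Remark~\ref{rmk:sections}(b) applied over
  $\cP^{\el}$.
\end{proof}

\section{Necklaces and Words}\label{sec:nec}
In this section we establish the two properties of necklaces that we
need: their opposite category is sifted, and it is a localization of
the category that indexes coproducts of associative algebras.

\begin{defn}[{\cite{DS}}]
  A \emph{necklace} is a simplicial set
  $N = \Delta^{n_{1}} \vee \cdots \vee \Delta^{n_{r}}$ with $r \geq 0$
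  and $n_{i} \geq 1$, where the last vertex of each \emph{bead}
  $\Delta^{n_{i}}$ is glued to the first vertex of the next. For $r=0$
  we get $\Delta^{0}$. The morphisms of the category $\Nec$ are the
  simplicial maps that preserve the first and last vertices.
\end{defn}

The following consequence of the work of Dugger and Spivak is known;
compare \cite[\S 1.3]{BS}.

\begin{lemma}\label{lem:sifted}
  The category $\Nec^{\op}$ is sifted as an \icat{}.
\end{lemma}
\begin{proof}
  It is non-empty, so we must show that for necklaces $M,N$ the category
  of necklaces with an endpoint-preserving map to $M \times N$ is
  weakly contractible. By \cite[Theorem 5.3]{DS}, for any simplicial set
  $X$ the category of necklaces in $X$ from $a$ to $b$ has the weak
  homotopy type of the mapping space from $a$ to $b$ in the \icat{}
  generated by $X$. A necklace with $n+1$ vertices is categorically
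  equivalent to $\Delta^{n}$, so $M \times N$ generates a poset
  $[m] \times [n]$. The mapping space from its least to its greatest
  element is a point.
\end{proof}

\begin{notation}
  For an ordered set $I = \{1 < \cdots < n\}$, possibly empty, let
  $\Cut(I) \cong [n]$ be the ordered set of its initial segments. Taking
  preimages gives a bijection $\alpha \mapsto \alpha^{*}$ from monotone
  maps $I \to I'$ to endpoint-preserving monotone maps
  $\Cut(I') \to \Cut(I)$.

  A necklace with vertex set $\Cut(I)$ is determined by its set
  $J \supseteq \{\emptyset,I\}$ of \emph{joints}, the endpoints of the
  beads. We call a joint \emph{inner} if it is neither $\emptyset$ nor
  $I$. A simplex of $\Delta^{n}$ belongs to the necklace when no joint
  lies strictly between its first and last vertices. Hence a morphism
  $(I,J) \to (I',J')$ in $\Nec^{\op}$ is a monotone map
  $\alpha \colon I \to I'$ such that $J \subseteq \alpha^{*}(J')$.
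\end{notation}

\begin{defn}
  A \emph{word} is a finite ordered set whose elements are labelled
  $\mathsf{T}$ or $\mathsf{R}$. Words and label-preserving monotone maps
  form a category $\cW$, which is monoidal under concatenation.

  Equivalently, a word is a triple $(I,K,p)$, where $I$ and $K$ are the
  ordered sets of letters $\mathsf{T}$ and $\mathsf{R}$, and the
  monotone map $p \colon K \to \Cut(I)$ is given by
  $p(x) = \{y \in I : y < x\}$. A morphism is then a pair of monotone
  maps $\alpha \colon I \to I'$ and $\beta \colon K \to K'$ with
  $p = \alpha^{*}p'\beta$. We thus have a functor
  \[ q \colon \cW \to \Nec^{\op}, \qquad
    q(I,K,p) = (I,\ p(K) \cup \{\emptyset,I\}). \]
\end{defn}

\begin{propn}\label{propn:loc}
  The functor $q$ exhibits $\Nec^{\op}$ as the $\infty$-categorical
  localization of $\cW$ at the morphisms that $q$ inverts. In particular,
  $q$ is cofinal.
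\end{propn}
\begin{proof}
  By Hinich's criterion \cite[1.3.6]{hinloc}, it is enough to show that
  for every sequence
  \[ \tau = \bigl( (I_{0},J_{0}) \xrightarrow{\alpha} (I_{1},J_{1})
    \to \cdots \to (I_{k},J_{k}) \bigr) \]
  in $\Nec^{\op}$, the fibre $\cW_{\tau}$ of
  $\Fun([k],\cW) \to \Fun([k],\Nec^{\op})$ is weakly contractible. We
  show by induction on $k$ that it has a terminal object.

  If $k=0$, then $\cW_{\tau}$ is the category of finite ordered sets
  over $J_{0}$ whose image contains all inner joints, and
  $\id_{J_{0}}$ is terminal.

  If $k>0$, consider the functor
  $\pi \colon \cW_{\tau} \to \cW_{d_{0}\tau}$ that forgets the first
  word. For an object of $\cW_{d_{0}\tau}$ that starts with
  $(I_{1},K_{1},p_{1})$, put
  $K_{1}' := (\alpha^{*}p_{1})^{-1}(J_{0}) \subseteq K_{1}$. A lift of
  this object along $\pi$ is a monotone map
  $\beta \colon K_{0} \to K_{1}'$ such that the image of
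  $\alpha^{*}p_{1}\beta$ contains the inner joints of $J_{0}$. The
  identity of $K_{1}'$ is such a lift. Indeed, an inner joint of $J_{0}$
  has the form $\alpha^{*}(c)$ with $c \in J_{1}$, and $c$ must be inner,
  so it is in the image of $p_{1}$.

  Morphisms in $\cW_{d_{0}\tau}$ commute with the maps $p_{1}$, and so
  preserve the subsets $K_{1}'$. A morphism into the lift just
  constructed is therefore the same thing as a morphism into its image
  under $\pi$. Thus $\pi$ has a right adjoint, which takes the terminal
  object of $\cW_{d_{0}\tau}$ to a terminal object of $\cW_{\tau}$.
\end{proof}

\begin{lemma}\label{lem:coprod}
  A pair of associative algebras $T,R$ in a monoidal \icat{} $\cM$
  determines a monoidal functor $\cW \to \cM$, $w \mapsto w(T,R)$.
  Suppose that $\cM$ is presentably monoidal, and let $S$ be the
  coproduct of $T$ and $R$ as algebras.
  \begin{enumerate}[(i)]
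  \item We have $S \simeq \colim_{w \in \cW} w(T,R)$, and the structure
    maps at the one-letter words are the coproduct inclusions.
  \item If $\cM$ acts on a presentable \icat{} $\cX$, preserving colimits
    in each variable, then
    $\LMod_{S}(\cX) \simeq \LMod_{T}(\cX) \times_{\cX} \LMod_{R}(\cX)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The pair $(T,R)$ is an algebra for the coproduct $\Ass \amalg \Ass$ of
  two associative operads, which has two colours and no mixed
  operations. The monoidal envelope \cite[\S 2.2.4]{ha} of the fold map
  $\Ass \amalg \Ass \to \Ass$ consists of two-coloured finite sets with
  an active map to $\langle 1 \rangle$ in $\Ass$, that is, with a linear
  order. It is therefore $\cW$. This gives the monoidal functor, and (i)
  is the formula for operadic left Kan extension along the fold map
  (\cite[\S 3.1.3]{ha} or \cite[Example 9.2]{free}).

  For (ii), the adjoint functor theorem shows that every $X \in \cX$ has
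  an endomorphism object in $\cM$. By \cite[Corollary 4.7.1.41]{ha} this
  is an algebra that represents the functor
  $A \mapsto \LMod_{A}(\cX) \times_{\cX} \{X\}$. The comparison functor
  in (ii) is thus an equivalence on fibres over $\cX$, and hence on
  underlying \igpds{}. The same argument for $\Fun([1],\cX)$, with the
  pointwise action, shows that it is an equivalence on spaces of arrows.
\end{proof}

\section{Monads and Reflective Subcategories}\label{sec:monads}
In this section we prove the abstract form of the necklace formula. We
fix an \icat{} $\cD$, a monad $T$ on $\cD$, and a full subcategory
$\cC$ whose inclusion $\iota$ has a left adjoint $L$. Our aim is to
describe the left adjoint of the projection
\[ U \colon \cA := \LMod_{T}(\cD) \times_{\cD} \cC \to \cC. \]
We write $R := \iota L$ for the idempotent monad of the reflection, so
that $\LMod_{R}(\cD) \simeq \cC$. In this section $B_{n}$ denotes the
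endofunctor $LT^{n}\iota$ of $\cC$; in our application it will agree
with that of Definition~\ref{def:B}.

\begin{lemma}\label{lem:diagram}
  The functor $\cW \to \End(\cC)$ given by $w \mapsto L\,w(T,R)\,\iota$
  factors essentially uniquely through $q$. The resulting functor
  $\Nec^{\op} \to \End(\cC)$ takes
  $N = \Delta^{n_{1}} \vee \cdots \vee \Delta^{n_{r}}$ to
  \[ B_{N} := B_{n_{1}} \cdots B_{n_{r}}. \]
\end{lemma}
\begin{proof}
  Suppose that $q$ inverts $w \to w'$. Then
  $\mathsf{R}w\mathsf{R} \to \mathsf{R}w'\mathsf{R}$ is a concatenation
  of identities of $\mathsf{T}$ and maps
  $\mathsf{R}^{a} \to \mathsf{R}^{b}$ with $a,b \geq 1$. The induced maps
  $R^{a} \to R^{b}$ are equivalences, since they commute with the
  multiplication maps to $R$, which are equivalences. As $LR \simeq L$
  and $R\iota \simeq \iota$, our functor inverts $w \to w'$, and
  Proposition~\ref{propn:loc} applies. To find the value at $N$, use the
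  word $\mathsf{T}^{n_{1}}\mathsf{R}\cdots\mathsf{R}\mathsf{T}^{n_{r}}$.
\end{proof}

\begin{propn}\label{propn:abstract}
  Let $\Phi \in \cC$. Suppose that the colimit
  $\overline{\Phi} := \colim_{N \in \Nec^{\op}} B_{N}\Phi$ exists in
  $\cC$ and is preserved by $B_{M}$ for every necklace $M$. Then
  $\overline{\Phi}$ underlies an object of $\cA$ that is free on $\Phi$.

  If this holds for every $\Phi$, then $U$ has a left adjoint $F$ and
  $UF \simeq \colim_{N} B_{N}$. The structure map at $\Delta^{0}$ is the
  unit, and that at $\Delta^{1}$ is the composite
  $B_{1}\Phi \to B_{1}UF\Phi \to UF\Phi$ of the unit and the action of $T$.
\end{propn}

In the proof we embed $\cD$ in presheaves and then localize so as to
retain some chosen colimits. This familiar device also appears in
\cite[Remark 8.15]{free} and \cite[\S 3]{BL}.

\begin{proof}
  Enlarging the universe, we may assume that $\cD$ is small. By
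  \cite[Proposition 4.8.1.10]{ha}, the action of $\End(\cD)$ on $\cD$
  extends along the Yoneda embeddings $y$ to an action of the
  presentably monoidal \icat{} $\cM := \PSh(\End(\cD))$ on $\PSh(\cD)$
  that preserves colimits in each variable. Let $S$ be the coproduct of
  the algebras $yT$ and $yR$ in $\cM$. Lemma~\ref{lem:coprod}(ii)
  identifies $\cA$ with the full subcategory of $\LMod_{S}(\PSh(\cD))$
  spanned by the modules whose underlying presheaf is represented by an
  object of $\cC$.

  We first compute $S$. If $X$ is a left $yR$-module in $\cM$, the unit
  $X \to yR \otimes X$ is a retract of the corresponding map for
  $yR \otimes X$, and so is an equivalence. The same holds for right
  modules. Hence
  \[ S \simeq yR \otimes S \otimes yR \simeq
    \colim_{w \in \cW} y(R\,w(T,R)\,R) \simeq
    \colim_{N \in \Nec^{\op}} y(\iota B_{N}L), \]
  by Lemma~\ref{lem:coprod}(i), Lemma~\ref{lem:diagram} and the
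  cofinality of $q$. In particular, the free $S$-module on $y\Phi$ has
  underlying presheaf $S \otimes y\Phi \simeq \colim_{N} y(B_{N}\Phi)$.

  Now let $\Sigma$ be the set of maps
  \[ e_{M} \colon \colim_{N} y(B_{M}B_{N}\Phi) \to y(B_{M}\overline{\Phi}),
    \qquad M \in \Nec, \]
  and let $\overline{\Sigma}$ be the strongly saturated class it
  generates in $\PSh(\cD)$. Our hypothesis says that $y\Psi$ is
  $\Sigma$-local for every $\Psi \in \cC$. Since
  $B_{M'}B_{M} \simeq B_{M' \vee M}$, we have
  \[ y(\iota B_{M'}L) \otimes e_{M} \simeq e_{M' \vee M}. \]
  Thus $S \otimes e_{M}$ is a colimit of maps in $\Sigma$, and so lies in
  $\overline{\Sigma}$.

  The \icat{} $\LMod_{S}(\PSh(\cD))$ is presentable, and its forgetful
  functor preserves colimits \cite[Corollaries 4.2.3.5 and 4.2.3.7]{ha}.
  We localize it at the maps of free modules $S \otimes e_{M}$, using
  \cite[Proposition 5.5.4.15]{ht}. A module is local exactly when its
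  underlying presheaf is $\Sigma$-local, so all objects of $\cA$ are
  local. The module maps whose underlying map is in $\overline{\Sigma}$
  form a strongly saturated class that contains the maps
  $S \otimes e_{M}$. This class therefore contains the localization map
  \[ \lambda \colon S \otimes y\Phi \to Z. \]
  So the underlying map of $\lambda$ lies in $\overline{\Sigma}$ and has
  $\Sigma$-local target. The map
  $e_{\Delta^{0}} \colon S \otimes y\Phi \to y\overline{\Phi}$ has the
  same two properties, and hence the two maps are equivalent. It follows
  that $Z \in \cA$ and $UZ \simeq \overline{\Phi}$. For $A \in \cA$ we get
  \[ \Map_{\cA}(Z,A) \simeq \Map_{S}(S \otimes y\Phi,A)
    \simeq \Map_{\cC}(\Phi,UA), \]
  so $Z$ is free on $\Phi$.

  If the hypothesis holds for all $\Phi$, then $F$ exists and $\lambda$
  is the module map adjoint to the unit $\Phi \to UF\Phi$. It is thus
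  natural in $\Phi$, and defines a cocone $B_{N} \to UF$, which we have
  shown to be a pointwise colimit. Its components at $\Delta^{0}$ and
  $\Delta^{1}$ are as stated because the structure maps of $S$ at the
  empty word and at $\mathsf{T}$ are the unit and the inclusion
  $yT \to S$.
\end{proof}

\section{Algebras as Modules}\label{sec:modules}
Let $\cO$ be an algebraic pattern and $j \colon \cO^{\xint} \to \cO$ the
inclusion. In this section we place $\cO$-algebras in the setting of
\S\ref{sec:monads}. We start with arbitrary sections of a linear
fibration, for which no condition on $\cO$ is needed.

\begin{propn}\label{propn:linear}
  If $\cV^{\otimes} \to \cO$ is a linear cocartesian fibration, then the
  functor $j^{*} \colon \Gamma(\cO;\cV) \to \Gamma(\cO^{\xint};\cV)$ is
  monadic. Its monad $T = j^{*}j_{!}$ satisfies
  $T^{n} \simeq t_{!}c_{n}$, so that
  \[ T^{n}X(O) \simeq \colim_{\sigma \in \Act^{n}_{\cO}(O)} \sigma_{!}X(s\sigma). \]
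\end{propn}
\begin{proof}
  By Remark~\ref{rmk:sections} the conservative functor $j^{*}$ has a left
  adjoint and preserves small colimits, so it is monadic
  \cite[Theorem 4.7.3.5]{ha}. Put $T_{n} := t_{!}c_{n}$. Since $t$ is a
  left fibration, $T_{n}X(O)$ is the displayed colimit. As
  $T_{0} \simeq \id$, it is enough to show that $T_{1} \simeq T$ and
  $T_{m+n} \simeq T_{n}T_{m}$.

  Applying a section $Y \in \Gamma(\cO;\cV)$ to the transformation
  $s \to t$ gives a map $c_{1}j^{*}Y \to t^{*}j^{*}Y$, and hence a map
  $T_{1}j^{*}Y \to j^{*}Y$. For $Y = j_{!}X$ we obtain a natural map
  $T_{1}X \to T_{1}TX \to TX$. At $O$ this is the map of colimits induced
  by the inclusion
  \[ \Act_{\cO}(O) \hookrightarrow \cO^{\xint} \times_{\cO} \cO_{/O}. \]
  The inert--active factorization provides a left adjoint to this
  inclusion, which is therefore cofinal (see
  \cite[Lemma 7.2]{patterns}). Thus $T_{1} \simeq T$.

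  Next, let $p_{1}$ and $p_{2}$ be the projections of $\Ch_{m+n}(\cO)$ to
  the first $m$ and the last $n$ arrows. We restrict the unit
  $c_{m}X \to t^{*}T_{m}X$ along $p_{1}$ and push it forward along
  $tp_{1} = sp_{2} \to tp_{2}$. Composing with the unit for $T_{n}$ gives
  \[ c_{m+n}X \to p_{2}^{*}c_{n}T_{m}X \to t^{*}T_{n}T_{m}X, \]
  and so a natural map $T_{m+n}X \to T_{n}T_{m}X$. At $O$ this is the
  canonical map
  \[ \colim_{\sigma \in \Act^{n}_{\cO}(O)}\,
    \colim_{\tau \in \Act^{m}_{\cO}(s\sigma)} \sigma_{!}\tau_{!}X(s\tau)
    \to \colim_{\sigma \in \Act^{n}_{\cO}(O)} \sigma_{!}
    \Bigl(\colim_{\tau \in \Act^{m}_{\cO}(s\sigma)} \tau_{!}X(s\tau)\Bigr), \]
  which is an equivalence because each $\sigma_{!}$ preserves colimits.
\end{proof}

\begin{notation}
  Let $\cV^{\otimes} \to \cO$ be any cocartesian fibration. Freely
  adjoining small colimits is functorial
  \cite[Corollary 5.3.6.10]{ht}, and applying it to every fibre gives a
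  linear fibration $\widehat{\cV}^{\otimes} \to \cO$. The Yoneda
  embeddings assemble to a fully faithful functor
  $\cV^{\otimes} \hookrightarrow \widehat{\cV}^{\otimes}$ that preserves
  cocartesian morphisms. We obtain a full subcategory
  \[ \cC := \Gc(\cO^{\xint};\cV) \subseteq
    \widehat{\cD} := \Gamma(\cO^{\xint};\widehat{\cV}), \]
  and write $T$ for the monad on $\widehat{\cD}$ from
  Proposition~\ref{propn:linear}.
\end{notation}

\begin{remark}
  Unlike the Day convolution of \cite{free}, this construction
  cocompletes the fibres over all objects, not only the elementary ones.
  The result is usually not $\cO$-monoidal, but its pushforwards
  preserve colimits rather than preserving them in each variable.
\end{remark}

\begin{cor}\label{cor:modules}
  Let $\cV^{\otimes} \to \cO$ be any cocartesian fibration.
  \begin{enumerate}[(i)]
  \item There is an equivalence
    $\Alg_{\cO}(\cV) \simeq \LMod_{T}(\widehat{\cD}) \times_{\widehat{\cD}} \cC$
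    over $\cC$.
  \item Naturally in $\Phi,\Psi \in \cC$, we have
    \[ \Map_{\widehat{\cD}}(T^{n}\Phi,\Psi) \simeq
      \Map_{\Gc(\Ch_{n}(\cO);\cV)}(c_{n}\Phi,t^{*}\Psi). \]
  \item For $A,A' \in \Alg_{\cO}(\cV)$ the spaces
    $\Map(c_{m}U_{\cO}A,t^{*}U_{\cO}A')$ form a cosimplicial space with
    limit $\Map(A,A')$, naturally in $A$ and $A'$.
  \end{enumerate}
\end{cor}
\begin{proof}
  A section of $\widehat{\cV}^{\otimes}$ is an algebra in
  $\cV^{\otimes}$ precisely when its restriction to $\cO^{\xint}$ lies
  in $\cC$, so (i) follows from the monadicity of $j^{*}$. Part (ii)
  follows from $T^{n} \simeq t_{!}c_{n}$, because the embedding of
  $\cV^{\otimes}$ is fully faithful and commutes with $c_{n}$. Finally,
  every $T$-module $A$ is naturally the colimit of its bar resolution,
  whose $m$th term is the free module $j_{!}T^{m}j^{*}A$
  \cite[Example 4.7.2.7]{ha}. Mapping this resolution to $A'$ and using
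  (ii) gives (iii).
\end{proof}

\section{Free Algebras and Left Adjoints}\label{sec:free}
In this section we combine the preceding results to prove
Theorem~\ref{thm:main}, and record a version for Segal objects.

\begin{cor}\label{cor:free}
  Let $\cO$ be any algebraic pattern and let $\cV^{\otimes} \to \cO$ be
  tame. Then $U_{\cO} \colon \Alg_{\cO}(\cV) \to \Gc(\cO^{\xint};\cV)$ is
  monadic, and its left adjoint $F_{\cO}$ satisfies
  \[ U_{\cO}F_{\cO} \simeq
    \colim_{\Delta^{n_{1}} \vee \cdots \vee \Delta^{n_{r}} \in \Nec^{\op}}
    B_{n_{1}} \cdots B_{n_{r}}, \]
  with $B_{n}$ as in Definition~\ref{def:B}.
\end{cor}
\begin{proof}
  Let $\cD \subseteq \widehat{\cD}$ be the full subcategory of objects
  equivalent to $T^{n}\Phi$ for some $n \geq 0$ and $\Phi \in \cC$. The
  monad $T$ restricts to $\cD$, and Corollary~\ref{cor:modules}(i) gives
  $\Alg_{\cO}(\cV) \simeq \LMod_{T}(\cD) \times_{\cD} \cC$. By
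  Corollary~\ref{cor:modules}(ii) and the definition of $B_{n}$ we have
  \[ \Map_{\cD}(T^{n}\Phi,\Psi) \simeq \Map_{\cC}(B_{n}\Phi,\Psi), \]
  naturally in $\Phi,\Psi \in \cC$. So the inclusion
  $\iota \colon \cC \hookrightarrow \cD$ has a left adjoint $L$, and
  $LT^{n}\iota \simeq B_{n}$.

  Now $\cC$ is cocomplete, and the functors $B_{n}$ preserve colimits
  over $\Nec^{\op}$ by Proposition~\ref{propn:B} and
  Lemma~\ref{lem:sifted}. Proposition~\ref{propn:abstract} therefore
  gives the left adjoint and the formula. By
  Remark~\ref{rmk:sections}(a), the \icat{} $\Alg_{\cO}(\cV)$ has sifted
  colimits and the conservative functor $U_{\cO}$ preserves them, so
  $U_{\cO}$ is monadic.
\end{proof}

\begin{cor}\label{cor:left}
  Let $f \colon \cO \to \cP$ be any morphism of algebraic patterns and
  let $\cV^{\otimes} \to \cP$ be tame. Then
  $f^{*} \colon \Alg_{\cP}(\cV) \to \Alg_{\cO/\cP}(\cV)$ has a left
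  adjoint $f_{!}$, and there are natural equivalences
  \begin{align*}
    f_{!}A & \simeq \colim_{[m] \in \Delta^{\op}} F_{\cP}B^{f}_{m}U_{\cO}A, \\
    U_{\cP}f_{!}A & \simeq \colim_{[m] \in \Delta^{\op}}\,
                    \colim_{N \in \Nec^{\op}} B_{N}B^{f}_{m}U_{\cO}A.
  \end{align*}
\end{cor}
\begin{proof}
  Apply Corollary~\ref{cor:modules}(iii) to $f^{*}\cV^{\otimes} \to \cO$.
  It expresses the functor $A' \mapsto \Map(A,f^{*}A')$ on
  $\Alg_{\cP}(\cV)$ as the limit of a cosimplicial functor whose $m$th
  term is
  \begin{align*}
    \Map(c_{m}U_{\cO}A,(ft)^{*}U_{\cP}A')
    & \simeq \Map(B^{f}_{m}U_{\cO}A,U_{\cP}A')
    && \text{(Definition~\ref{def:B})} \\
    & \simeq \Map(F_{\cP}B^{f}_{m}U_{\cO}A,A')
    && \text{(Corollary~\ref{cor:free}).}
  \end{align*}
  By the Yoneda lemma the algebras $F_{\cP}B^{f}_{m}U_{\cO}A$ form a
  simplicial object, naturally in $A$. Its colimit exists by
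  Remark~\ref{rmk:sections}(a), and corepresents $\Map(A,f^{*}(-))$.
  The second formula follows from Corollary~\ref{cor:free}, since
  $U_{\cP}$ preserves this colimit.
\end{proof}

\begin{remark}
  The maps in the diagram $N \mapsto B_{N}$ come from the unit of $T$,
  the multiplication of $T$ and the unit of $R$. In terms of chains,
  these insert an identity, compose two adjacent active maps, and cut a
  chain in two. The last of these gives the comparison maps
  $B_{m+n} \to B_{m}B_{n}$, which need not be invertible when
  extendability or distributivity fails.
\end{remark}

Recall that a functor $X \colon \cO \to \cX$ is a \emph{Segal object} if
$X|_{\cO^{\xint}}$ is right Kan extended from $\cO^{\el}$. For a
cartesian pattern this means that $X(O) \simeq \prod_{i} X(O_{i})$, and
Segal objects are then called \emph{$\cO$-monoids}. We write
$\Seg_{\cO}(\cX)$ and $\Mon_{\cO}(\cX)$ for the respective \icats{}.

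\begin{cor}\label{cor:segal}
  Let $\cO$ be any algebraic pattern. Let $\cX$ be a cocomplete \icat{}
  in which limits of shape $\cO^{\el}_{O/}$ exist and commute with sifted
  colimits, for all $O \in \cO$. Then
  $U \colon \Seg_{\cO}(\cX) \to \Fun(\cO^{\el},\cX)$ has a left adjoint
  $F$, and $UF \simeq \colim_{N \in \Nec^{\op}} B_{N}$, where now
  \[ B_{n}\Phi(E) = \colim_{\sigma \in \Act^{n}_{\cO}(E)}\;
    \lim_{E' \in \cO^{\el}_{s\sigma/}} \Phi(E'). \]
\end{cor}
\begin{proof}
  Let $T$ be the monad on $\cD = \Fun(\cO^{\xint},\cX)$ given by
  Proposition~\ref{propn:linear} for the linear fibration
  $\cX \times \cO \to \cO$. Let $\iota$ be right Kan extension from
  $\cO^{\el}$, which is fully faithful and has restriction as its left
  adjoint $L$. Then $\cA \simeq \Seg_{\cO}(\cX)$, and $LT^{n}\iota$ is the
  displayed functor. This preserves sifted colimits, so
  Proposition~\ref{propn:abstract} applies.
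\end{proof}

\section{Trees and Extendability}\label{sec:trees}
In this section $\cO$ is a cartesian pattern. We rewrite the free
algebra in a presentably $\cO$-monoidal \icat{} as a colimit over a
single \igpd{}, and use this to decide when \eqref{eq:CH} holds. Recall
from \cite{free} that $\cO$ is \emph{extendable} if the maps
$\Act_{\cO}(O) \to \prod_{i}\Act_{\cO}(O_{i})$ are equivalences for all
$O$.

\begin{defn}
  Apply Corollary~\ref{cor:segal} to the terminal functor
  $* \colon \cO^{\el} \to \cS$, and put $\Tree_{N} := B_{N}(*)$. Thus
  $\Tree_{\Delta^{0}}(E) \simeq *$ and
  \[ \Tree_{\Delta^{n} \vee N}(E) \simeq
    \colim_{(O^{0} \actto \cdots \actto O^{n}) \in \Act^{n}_{\cO}(E)}
    \prod_{i} \Tree_{N}(O^{0}_{i}). \]
  A point of $\Tree_{N}(E)$ is a tree with one level for each bead of
  $N$, where the vertices in the level of a bead $\Delta^{n}$ are
  labelled by chains of $n$ active maps. We write $\Op_{\cO}$ for the
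  free $\cO$-monoid on $*$, so that
  \[ \Op_{\cO}(E) \simeq \colim_{N \in \Nec^{\op}} \Tree_{N}(E). \]
  The structure map at $\Delta^{1}$ is a map
  $\Act_{\cO}(E) \to \Op_{\cO}(E)$.
\end{defn}

\begin{notation}
  Regard $M := \Op_{\cO}$ as an $\cO$-monoidal \igpd{}
  $M^{\otimes} \to \cO$, and its generator as a section
  $\eta \in \Gamma(\cO^{\el};M)$. The formula of
  Corollary~\ref{cor:segal} shows that $M$ remains free on $*$ among
  monoids in large spaces. So if $\cV^{\otimes}$ is $\cO$-monoidal, every
  $\Phi \in \Gamma(\cO^{\el};\cV)$ extends uniquely to an
  $\cO$-monoidal functor
  $\Phi^{\otimes} \colon M^{\otimes} \to \cV^{\otimes}$ with
  $\Phi^{\otimes}\eta \simeq \Phi$.
\end{notation}

\begin{propn}\label{propn:criterion}
  If $\cV^{\otimes}$ is presentably $\cO$-monoidal and
  $E \in \cO^{\el}$, then
  \[ F_{\cO}\Phi(E) \simeq \colim_{\tau \in \Op_{\cO}(E)} \Phi^{\otimes}(\tau). \]
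  Moreover, the following are equivalent:
  \begin{enumerate}[(1)]
  \item Formula \eqref{eq:CH} holds, in the sense that the canonical map
    $\kappa_{\Phi} \colon B_{1}\Phi \to U_{\cO}F_{\cO}\Phi$ is an
    equivalence, for all presentably $\cO$-monoidal $\cV^{\otimes}$ and
    all $\Phi$.
  \item The map $\Act_{\cO}(E) \to \colim_{N}\Tree_{N}(E)$ is an
    equivalence for all $E \in \cO^{\el}$.
  \end{enumerate}
\end{propn}
\begin{proof}
  Let $\PSh_{\cO}(M)^{\otimes}$ be the Day convolution of
  \cite[\S 6]{free}, whose fibre at $E$ is
  $\PSh(M(E)) \simeq \cS_{/M(E)}$, and put $\Phi_{0} := y\eta$. By
  \cite[Proposition 6.26]{free}, $\Phi^{\otimes}$ extends to an
  $\cO$-monoidal functor
  $G \colon \PSh_{\cO}(M)^{\otimes} \to \cV^{\otimes}$ such that each
  $G_{E}$ preserves colimits, and $G$ has a lax $\cO$-monoidal right
  adjoint. Both adjoints commute with $U_{\cO}$, so $G$ preserves free
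  algebras. Hence
  \[ G F_{\cO}\Phi_{0} \simeq F_{\cO}\Phi, \qquad
    G\kappa_{\Phi_{0}} \simeq \kappa_{\Phi}. \]

  By \cite[Proposition 6.18 and Remark 6.22]{free}, and since
  $M^{\otimes} \to \cO$ is a left fibration, we have
  \[ \Alg_{\cO}(\PSh_{\cO}(M)) \simeq \Mon_{M^{\otimes}}(\cS)
    \simeq \Mon_{\cO}(\cS)_{/M} \]
  over $\Fun(\cO^{\el},\cS)_{/UM}$. Here $\Phi_{0}$ corresponds to
  $\eta \colon * \to UM$, so $F_{\cO}\Phi_{0}$ corresponds to the
  identity of $M$. In other words, $F_{\cO}\Phi_{0}(E)$ is the terminal
  presheaf on $M(E)$, which is the colimit of the Yoneda embedding.
  Applying $G_{E}$ gives the formula.

  Now take $\cV = \cS$ with the cartesian structure, so that algebras are
  monoids \cite[Proposition 5.1]{free}, and take $\Phi = *$. Then
  $\kappa_{*}$ is the map in (2), so (1) implies (2). In this case
  $G_{E}$ is the forgetful functor $\cS_{/M(E)} \to \cS$, which is
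  conservative. Thus (2) implies that $\kappa_{\Phi_{0}}$ is an
  equivalence, and then so is every $\kappa_{\Phi}$.
\end{proof}

\begin{remark}
  Extendable patterns satisfy these conditions by
  \cite[Theorem 1.1]{free}. If $\cP$ satisfies them and $\cV^{\otimes}$
  is presentably $\cP$-monoidal, then Corollary~\ref{cor:left} simplifies
  to $U_{\cP}f_{!}A \simeq \colim_{[m]} B_{1}B^{f}_{m}U_{\cO}A$, with no
  condition on $\cO$ or on $f \colon \cO \to \cP$.
\end{remark}

\begin{propn}\label{propn:poset}
  For every finite poset $K$ with at least two elements one can construct
  a cartesian pattern $\cO_{K}$, whose underlying category is a finite
  poset, with the following properties: it is not extendable, and it
  satisfies the conditions of Proposition~\ref{propn:criterion} if and
  only if the classifying space $|K|$ is contractible.
\end{propn}
\begin{proof}
  Choose a maximal element $x_{0} \in K$, and let $Q$ be $K$ with a new
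  least element $a$. Let $Q' = \{u' : u \in Q\}$ be a second copy of $K$
  together with an element $a'$, whose only strict relation is
  $a' < x_{0}'$. We order $\cO_{K} := Q \amalg Q' \amalg \{b\}$ by adding
  the relations $u' < b$ for all $u \in Q$, and $u' < v$ whenever
  $u \leq v$ in $Q$.

  The inert maps are the identities and the maps $u' \to u$. The active
  maps are those within $Q$ and those within $Q' \cup \{b\}$. Both classes
  are closed under composition and every map factors uniquely as an
  inert map followed by an active one, so this is a factorization system.
  We get a cartesian pattern by declaring $Q \cup \{b\}$ elementary and
  placing every object over $\langle 1 \rangle$. It is not extendable,
  since for $x \in K \setminus \{x_{0}\}$ the map
  $\Act(x') \to \Act(x)$ misses $a \actto x$.

  A monoid in $\cS$ is a functor that inverts the maps $u' \to u$. These
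  maps form the unit of a reflection of $Q \cup Q'$ onto $Q$, and every
  chain containing $b$ lies in $Q' \cup \{b\}$. So a monoid amounts to a
  functor $X \colon Q \to \cS$, a space $X(b)$, and a map
  $\colim_{u' \in Q'}X(u) \to X(b)$. The free monoid on $*$ therefore has
  \[ X(u) = \coprod_{v \in Q}\Map_{Q}(v,u), \qquad
    X(b) = * \amalg \coprod_{v \in Q} \bigl|\{u' \in Q' : v \leq u\}\bigr|. \]
  Here $X(u) = \Act(u)$, while the map from $\Act(b) = \{b\} \amalg Q'$
  picks one point in each summand of $X(b)$. The summand for $v \in K$ is
  contractible, since it has the least element $v'$. The summand for
  $v = a$ is $|Q'| \simeq |K|$.
\end{proof}

\begin{remark}
  Extendability is thus not necessary for \eqref{eq:CH}, even when every
  object has an active map to an elementary one. Moreover,
  contractibility of finite simplicial complexes is undecidable, as a
  consequence of a theorem of Novikov (see the appendix of
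  \cite{Tancer}). Taking face posets, we see that no algorithm decides
  whether a finite cartesian pattern satisfies \eqref{eq:CH}.
\end{remark}

\section{Examples and Counterexamples}\label{sec:ex}
In this section we mention some cases covered by Theorem~\ref{thm:main}
but not by \cite{free}, and then explain why some hypothesis on sifted
colimits is needed.

\begin{example}[Iterated algebras]
  For $n \geq 2$ the cartesian pattern $\Delta^{n,\op}$ of
  \cite[\S 3]{free} is not extendable: the object $([0],[1],\ldots,[1])$
  lies over $\langle 0 \rangle$ but receives infinitely many active maps.
  Its monoids are $\mathbb{E}_{n}$-monoids by the additivity theorem
  \cite[Theorem 5.1.2.2]{ha}. For the unique elementary object $E$ we
  therefore get
  \[ \colim_{N \in \Nec^{\op}} \Tree_{N}(E) \simeq
    \coprod_{k \geq 0} \mathrm{Conf}_{k}(\mathbb{R}^{n})/\Sigma_{k}. \]
  Each $\Tree_{N}(E)$ is a set, so the left-hand side is the classifying
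  space of an ordinary category of labelled trees. Formula \eqref{eq:CH}
  fails here, as it would give a discrete space.
\end{example}

\begin{example}[Tensor products of algebras]
  Let $\mathcal{Q}$ be a small \iopd{} and $\cX$ a presentably symmetric
  monoidal \icat{}. Then $\Alg_{\mathcal{Q}}(\cX)$ is cocomplete and
  symmetric monoidal, with sifted colimits and tensor products computed
  on underlying objects \cite[\S\S 3.2.3--3.2.4]{ha}. So
  Theorem~\ref{thm:main} applies to its pullback to any cartesian
  pattern. This tensor product usually does not distribute over
  coproducts; for associative algebras the initial object is the unit.
\end{example}

\begin{example}[Equivariant algebras]
  For a finite group $G$, spans of finite $G$-sets form an algebraic
  pattern $\mathrm{Span}(\xF_{G})$ with the backward maps as inert maps
  \cite{BHS}. Genuine equivariant spectra define a cocartesian fibration
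  over it, with restrictions as inert and norms as active pushforwards
  \cite[\S 9]{BH}. Restrictions preserve limits and colimits, and norms
  preserve sifted colimits. By Lemma~\ref{lem:tame}(b), the pullback of
  this fibration along any morphism of patterns
  $\cP \to \mathrm{Span}(\xF_{G})$ is tame, whether or not $\cP$ is a
  $G$-\iopd{}.
\end{example}

\begin{propn}\label{propn:sharp}
  For each of the following conditions there are a cartesian pattern
  $\cO$, an $\cO$-monoidal \icat{} $\cV^{\otimes}$ with presentable fibres
  and accessible pushforwards satisfying it, and an object $\Phi$ whose
  free algebra exists but whose underlying object is not the colimit of
  any diagram with values among the objects
  $B_{n_{1}}\cdots B_{n_{r}}\Phi$:
  \begin{enumerate}[(a)]
  \item all pushforwards preserve geometric realizations,
  \item all pushforwards preserve filtered colimits.
  \end{enumerate}
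  Here $B_{n}$ is defined by the formula in Theorem~\ref{thm:main}.
\end{propn}
\begin{proof}
  Any small category becomes a cartesian pattern if all maps are active,
  only the isomorphisms are inert, and all objects are elementary and lie
  over $\langle 1 \rangle$. Every cocartesian fibration over it is then
  monoidal, and every section is an algebra.

  For (a), let $\cO$ be the one-object category of the monoid
  $\mathbb{N}$. Let $\cV$ be the complete lattice of ordinals
  $\alpha \leq \omega^{2}+1$, with the generator acting by
  $G(\alpha) = \min(\alpha+1,\omega^{2}+1)$. The functor $G$ preserves
  $\omega_{1}$-filtered colimits since $\cV$ is countable, and geometric
  realizations since simplicial objects in a poset are constant. An
  algebra is an ordinal with $G(\alpha) \leq \alpha$, so $\omega^{2}+1$ is
  the only one, and it is free on $\Phi = 0$. For $n \geq 1$ and
  $\alpha < \omega^{2}$ we have
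  $B_{n}\alpha = \sup_{k}G^{k}(\alpha) = \alpha+\omega$. All the objects
  $B_{n_{1}}\cdots B_{n_{r}}\Phi$ are thus less than $\omega^{2}$, and any
  colimit of them is at most $\omega^{2}$.

  For (b), let $\cO$ be the square $\{00,01,10,11\}$ with a new greatest
  element $z$. Put
  \[ \cV_{00} = [0], \qquad \cV_{01} = \cV_{10} = [1], \qquad
    \cV_{11} = \mathrm{Gph}, \qquad \cV_{z} = \mathrm{Set}, \]
  where $\mathrm{Gph}$ is the category of directed graphs. Let $e$ be the
  graph with one edge between two distinct vertices, $\partial e$ its set
  of vertices, and $v$ the graph with one vertex and no edges. Both
  functors $[0] \to [1]$ pick out $0$, the two functors
  $[1] \to \mathrm{Gph}$ pick out $\partial e \to e$ and
  $\partial e \to v$, and the functor $\mathrm{Gph} \to \mathrm{Set}$ takes
  a graph to its set of loops. All of these preserve filtered colimits.

  Let $\Phi = (0,1,1,\emptyset,\emptyset)$. An algebra $A$ under $\Phi$
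  consists of a graph $A(11)$ with a map from the loop
  $e \amalg_{\partial e} v$, and a set $A(z)$ with a map from the loops of
  $A(11)$. So the free algebra exists, and its value at $z$ is a point.

  On the other hand, suppose that $\Psi(11)$ has no loops and $\Psi(z)$ is
  empty. Then $B_{n}\Psi(11)$ is a coproduct of copies of $\partial e$,
  $e$, $v$ and $\Psi(11)$, and $B_{n}\Psi(z)$ is a coproduct of copies of
  their sets of loops and of $\Psi(z)$. Hence $B_{n}\Psi$ has the same two
  properties. By induction $B_{n_{1}}\cdots B_{n_{r}}\Phi$ is empty at
  $z$, and so is every colimit of such objects.
\end{proof}

\end{document}
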